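\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}

\begin{document}

\title{The exact synchronization threshold\\ in a class of chaotic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two non-identical systems of ordinary differential equations in master--slave configuration, coupled through a multiple of the difference of their states. The nonlinearity is a scalar function whose slopes are bounded from below but need not be bounded from above.

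We show that, when a certain impulse response has total variation less than one, the synchronization error is at most a constant times the error of a linear system. The constant depends neither on the nonlinearity nor on the coupling strength.

For Chua's equations this condition holds for all $\alpha,\beta>0$ whenever the least slope of the diode is at most $-9/8$. If that slope is taken at the equilibrium at the origin, identical circuits synchronize globally and exponentially if and only if the coupling strength exceeds the positive eigenvalue of that equilibrium. The error caused by a mismatch in $\alpha$ and $\beta$ is bounded by a fixed multiple of the mismatch, all the way down to the threshold. When forcing is allowed, the constant $-9/8$ is the best possible.
\end{abstract}

\section{INTRODUCTION}

Two chaotic systems can be made to follow a common orbit by feeding the difference of their states back into one of them. This has been known since the work of Fujisaka and Yamada \cite{FY} and of Pecora and Carroll \cite{PC}. In applications one wants to know how strong the feedback must be, and how large an error remains when the two systems are not quite equal.

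A lower bound for the coupling comes from linearization. Every orbit of the master must be transversally stable, including its unstable equilibria and cycles; otherwise bursts of desynchronization can occur \cite{ABS,HCP}. This local condition says nothing about large errors.

Upper bounds usually come from quadratic Lyapunov functions or from frequency conditions of circle type. See \cite{WC,CC,JTC,WZ,Multi} for Chua's circuit and related systems, \cite{SCC} for parameter mismatch, and \cite{GPKB} for recent contraction tests in Euclidean norms. Other approaches use integral estimates \cite{Feketa} or weighted $\ell_p$ norms \cite{PDB}. For Chua's circuit these methods have given sufficient conditions, and we know of no published result that identifies the threshold itself. In the theory of absolute stability, third-order systems with a time-varying gain have been characterized through periodic worst-case motions \cite{PR}, and there are classes for which it is enough to examine constant gains \cite{Bar,AZ}. The criterion given below is a single inequality and is valid in any dimension.

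Our starting point is the theorem of Telenchana, Acosta and Garc\'{\i}a \cite{TAG}. They split the error equation into a linear part with $\norm{e^{Bt}}\le K_0e^{-\gamma t}$, a mismatch term, and a nonlinear term with Lipschitz constant $L$. By a fixed point argument they prove that a small error stays small if $K_0L/\gamma\le 1/4$, and they apply this to Chua's circuit with a piecewise linear diode.

We replace the size of the nonlinear term by its sign. This leads to a global estimate in which no Lipschitz constant appears. For Chua's circuit it closes the gap between the lower and the upper bounds, for all $\alpha,\beta>0$ and for piecewise linear, cubic and more general diodes with least slope $a\le-9/8$. At the double scroll parameters the threshold lies between $2.217$ and $2.218$, while the condition of \cite{TAG} requires a strength above $41$. For a cubic diode with the same slope at the origin the threshold is the same, and no constant quadratic Lyapunov function can go below $2.69$.

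The paper is arranged as follows. Section 2 sets out the systems and the hypotheses. Section 3 contains the general estimate. Section 4 treats Chua's equations and shows that the results are sharp. Section 5 lists our conclusions and their limits. All proofs are in the appendix.

\section{The synchronization problem}

We follow the notation of \cite{TAG}, allow an explicit dependence on time, and study
\begin{align}
\dot\x&=\mathbf f(t,\x,\bar\mu),\label{master}\\
\dot\y&=\mathbf f(t,\y,\mu)+\nu(\y-\x).\label{slave}
\end{align}
Here $\x,\y\in\mathbb R^n$, the symbols $\bar\mu,\mu$ stand for the parameters of the two systems, and $-\nu$ is the coupling strength. The field $\mathbf f$ is continuous, and locally Lipschitz in the state. Master solutions are always taken to be defined on $[0,\infty)$. Norms are Euclidean. We suppose that the field of the slave has the Lur'e form
\[
\mathbf f(t,\y,\mu)=A\y-\bb\,\varphi(\cc^T\y)+\mathbf j(t),
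\]
with a matrix $A$, vectors $\bb,\cc$ and a scalar function $\varphi$. The error $\z=\y-\x$ then satisfies
\begin{equation}\label{error}
\dot\z=B\z+G(t)+H(t,\z),\qquad \z(0)=\z_0,
\end{equation}
where $B=A+\nu I$ and
\begin{align*}
G(t)&=\mathbf f(t,\x(t),\mu)-\mathbf f(t,\x(t),\bar\mu),\\
H(t,\z)&=-\bb\left[\varphi(\cc^T\x(t)+\cc^T\z)-\varphi(\cc^T\x(t))\right].
\end{align*}

When $\mu=\bar\mu$, we say that the systems \emph{synchronize with rate} $\eta>0$ if there is a constant $K'$ such that
\begin{equation}\label{defsync}
\norm{\z(t)}\le K'e^{-\eta t}\norm{\z_0},\qquad t\ge0,
\end{equation}
for every master solution and every initial state of the slave. They \emph{synchronize} if this holds for some $\eta>0$.

We use three hypotheses.
\begin{itemize}
\item[$H_1$.] $A$ has an algebraically simple real eigenvalue $\lambda$, and its other eigenvalues have real part less than $\lambda$. We write $A_0=A-\lambda I$.
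\item[$H_2$.] $\varphi$ is nondecreasing and locally Lipschitz.
\item[$H_3$.] The function $g(t)=\cc^Te^{A_0t}\bb$ satisfies $g(0)=1$ and
\[
V:=\int_0^\infty|\dot g(t)|\,dt<1 .
\]
\end{itemize}

A nonlinearity with slopes bounded from below is brought to the form $H_2$ by moving a linear term into $A$. If $\cc^T\bb>0$, the normalization $g(0)=1$ is obtained by rescaling $\bb$ and $\varphi$. Neither $\nu$ nor $\varphi$ enters $H_1$ or $H_3$. We record a consequence of $H_1$.

\begin{proposition}\label{P1}
Under $H_1$, $e^{A_0t}$ converges as $t\to\infty$ to the rank one spectral projection $P$ of $\lambda$, and
\[
\kappa:=1+\int_0^\infty\norm{A_0e^{A_0t}}dt<\infty .
\]
If $\varepsilon:=-\nu-\lambda\ge0$, then $\norm{e^{Bt}}\le\kappa e^{-\varepsilon t}$ for $t\ge0$, and $\int_0^\infty\norm{Be^{Bt}}dt\le2\kappa$.
\end{proposition}

From now on $\varepsilon=-\nu-\lambda$, so that $B=A_0-\varepsilon I$.

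\section{The synchronization strategy}

We compare the error with the solution of the problem in which $H$ is deleted,
\begin{equation}\label{w}
\w(t)=e^{Bt}\z_0+\int_0^te^{B(t-s)}G(s)\,ds .
\end{equation}
The first lemma shows that $\z-\w$ is generated by one scalar function.

\begin{lemma}\label{L1}
Assume $H_1$, $H_2$ and $\cc^T\bb=1$. For each solution of (\ref{error}) there is a measurable, locally bounded function $u\ge0$ such that
\begin{equation}\label{lin}
\dot\z=\left(B-u(t)\,\bb\cc^T\right)\z+G(t).
\end{equation}
For any such $u$ and any solution of (\ref{lin}) with $\z(0)=\z_0$,
\begin{equation}\label{rep}
\z(t)=\w(t)+\bb\,p(t)+\int_0^te^{B(t-s)}A_0\bb\,p(s)\,ds,
\end{equation}
where $p(0)=0$ and
\begin{equation}\label{p}
\dot p=-\varepsilon p-u(t)\,(p+h),\qquad
h(t)=\cc^T\w(t)+\int_0^te^{-\varepsilon(t-s)}\dot g(t-s)\,p(s)\,ds .
\end{equation}
\end{lemma}

In (\ref{p}) the nonlinearity only sets the speed at which $p$ moves towards $-h$. Hence, for $\varepsilon\ge0$, $|p|$ cannot exceed the largest past value of $|h|$, however large $u$ may be. Hypothesis $H_3$ then closes the estimate. This use of past maxima is the classical device of Razumikhin and Halanay \cite{Hal}. An $L^1$ condition of the same form as $H_3$ defines the multipliers of Zames and Falb \cite{ZF}, but those multipliers do not in general control the difference of two solutions \cite{KS}.

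The general result is the following.

\begin{theorem}\label{T1}
Assume $H_1$--$H_3$ and $\nu\le-\lambda$. Put
\[
M=1+\frac{\kappa\norm{\bb}\norm{\cc}}{1-V},\qquad K=\kappa M .
\]
For every master solution and every $\z_0$, the slave solution exists on $[0,\infty)$ and has the following properties.
\begin{itemize}
\item[(a)] $\displaystyle\sup_{0\le s\le t}\norm{\z(s)}\le M\sup_{0\le s\le t}\norm{\w(s)}$ for all $t\ge0$.
\item[(b)] Suppose that $G=G_1+G_2$ with continuous terms, where $\norm{G_1(t)}\le\delta_1$ and $\lVert\int_s^tG_2\rVert\le\delta_2$ for all $0\le s\le t$. Then
\begin{equation}\label{main}
\norm{\z(t)}\le K\left(e^{-\varepsilon t}\norm{\z_0}+\frac{\delta_1}{\varepsilon}+3\delta_2\right).
\end{equation}
If $G_1=0$, the middle term is omitted, and (\ref{main}) holds also for $\varepsilon=0$.
\end{itemize}
\end{theorem}

The theorem of \cite{TAG} admits an arbitrary Lipschitz term $H$, so our hypotheses ask for more structure. In return, the constants are independent of $\varphi$ and $\nu$, and the estimate is valid as soon as $B$ is stable. The last term of (\ref{main}) stays bounded as $\varepsilon\to0$, which will be decisive for Chua's circuit.

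To show that the coupling cannot be weakened we use linearization.

\begin{lemma}\label{L2}
Assume $H_2$, $\mu=\bar\mu$ and (\ref{defsync}). Let $\x$ be a master solution such that $\varphi$ is differentiable at $\cc^T\x(t)$ for almost every $t$. Then (\ref{defsync}) also holds for all solutions of
\begin{equation}\label{var}
\dot\z=\left(B-\varphi'(\cc^T\x(t))\,\bb\cc^T\right)\z .
\end{equation}
\end{lemma}

\begin{corollary}\label{C1}
Assume $H_1$--$H_3$ and $\mu=\bar\mu$.
\begin{itemize}
\item[(a)] Let $\nu$ be any real constant or, more generally, any continuous scalar function of $(t,\x,\y)$. Along every solution,
\[
\norm{\z(t)}\le K\exp\left(\int_0^t(\lambda+\nu)\,ds\right)\norm{\z_0}.
\]
\item[(b)] Let $\nu$ be constant, and suppose that the master has an equilibrium $\x_*$ with $\varphi'(\cc^T\x_*)=0$. Then the systems synchronize if and only if $\nu<-\lambda$, and the largest rate is $-\nu-\lambda$.
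\end{itemize}
\end{corollary}

Part (a) covers nonlinear couplings with a scalar gain, as well as gains that are switched off for part of the time.

\section{Results for Chua's equations}

The dimensionless equations of Chua's circuit \cite{Chua}, with a continuous current source $j$, are
\begin{equation}\label{chua}
\begin{cases}
\dot x_1=\alpha\,(x_2-x_1-f(x_1)+j(t)),\\
\dot x_2=x_1-x_2+x_3,\\
\dot x_3=-\beta x_2,
\end{cases}
\end{equation}
where $\alpha,\beta>0$. The usual autonomous circuit has $j=0$. We say that the diode $f$ \emph{has slopes at least $a$} if $f$ is locally Lipschitz and $f(x)-ax$ is nondecreasing. This includes the three-segment diode
\begin{equation}\label{pwl}
f(x)=bx+\tfrac12(a-b)\left(|x+1|-|x-1|\right),\qquad b>a,
\end{equation}
the cubic diode $f(x)=ax+a_3x^3$ with $a_3>0$, and diodes with any number of segments.

The slave has parameters $\mu=(\alpha,\beta,f)$, where $f$ has slopes at least $a$ and $a<-1$. The master has parameters $\bar\mu=(\bar\alpha,\bar\beta,\bar f)$, where $\bar\alpha,\bar\beta>0$ and $\bar f$ is locally Lipschitz. Both receive the same $j$. We take
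\[
A=\begin{pmatrix}-\alpha(1+a)&\alpha&0\\1&-1&1\\0&-\beta&0\end{pmatrix},\qquad
\bb=\cc=\begin{pmatrix}1\\0\\0\end{pmatrix},\qquad
\varphi(x)=\alpha\,(f(x)-ax).
\]
Then $H_2$ holds. With
\[
\theta=-\frac1{1+a}>0,
\]
the characteristic polynomial of $A$ is
\[
\chi(s)=\left(s-\frac\alpha\theta\right)(s^2+s+\beta)-\alpha s .
\]
Note that $a\le-9/8$ is equivalent to $\theta\le8$. The next proposition verifies $H_1$ and computes $g$.

\begin{proposition}\label{P2}
For all $\alpha,\beta>0$ and $a<-1$, the polynomial $\chi$ has exactly one positive root $\lambda$, and $H_1$ holds with this root. Set
\[
q=2\lambda+1,\qquad r=\lambda+1+\frac\beta\lambda,\qquad N=r^2+\theta q,
\]
\[
d=\frac{\theta\lambda}{r+\theta},\qquad m_1=q+d,\qquad m_0=\frac{\lambda N}{r+\theta}.
\]
Then $\alpha=dr$, $\;g(\infty)=r(r+\theta)/N$, and the Laplace transform of $-\dot g$ is
\begin{equation}\label{laplace}
\frac{d\,(s+q-r)}{s^2+m_1s+m_0}.
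\end{equation}
\end{proposition}

The main computation is the verification of $H_3$.

\begin{proposition}\label{P3}
Let $C=1$ if $4m_0\le m_1^2$, and $C=\coth\left(\pi m_1\big/\big(2\sqrt{4m_0-m_1^2}\,\big)\right)$ otherwise. For all $\alpha,\beta>0$ and $a<-1$,
\begin{equation}\label{Vbound}
V\le\frac\theta N\left[\lambda+C\,(r-\lambda-1)\right].
\end{equation}
If $a\le-9/8$, the right-hand side is less than $1$ for all $\alpha,\beta>0$.
\end{proposition}

We can now state the main result.

\begin{theorem}\label{T2}
Let $\alpha,\beta>0$ and $a\le-9/8$, and let $f$ have slopes at least $a$. Let $K$ be the constant of Theorem \ref{T1}, which depends only on $\alpha,\beta,a$. Put
\[
\delta=\max\left\{|\alpha/\bar\alpha-1|,\;|\beta/\bar\beta-1|\right\}.
\]
\begin{itemize}
\item[(a)] If $\nu<-\lambda$ and the master solution satisfies $\norm{\x(t)}\le R$ for $t\ge0$, then for every $\z_0$ and $t\ge0$,
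\[
\norm{\z(t)}\le K\left(e^{(\lambda+\nu)t}\norm{\z_0}+6R\delta+\frac{\alpha}{-\nu-\lambda}\max_{|x|\le R}|f(x)-\bar f(x)|\right).
\]
If $f=\bar f$, the last term is omitted and the estimate holds also for $\nu=-\lambda$.

\item[(b)] Identical circuits synchronize with rate $-\nu-\lambda$ whenever $\nu<-\lambda$. If $j=0$ and there is a point $x_*$ with $f(x_*)=-x_*$ and $f'(x_*)=a$, then they synchronize only if $\nu<-\lambda$, and no larger rate is possible.

\item[(c)] Let $j=0$, $f=\bar f$, and $f(x)=ax$ on $[-1,1]$. Let $E(\nu)$ be the supremum of $\limsup_{t\to\infty}\norm{\z(t)}$ over all $\z_0$ and all master solutions bounded by $R$. Then
\[
E(\nu)\le6KR\delta\quad\text{for }\nu<-\lambda,\qquad\qquad E(\nu)\ge1\quad\text{for }\nu\ge-\lambda .
\]
Moreover, for $\nu>-\lambda$ and the master solution $\x\equiv0$, almost every $\z_0$ gives $\limsup_{t\to\infty}\norm{\z(t)}\ge1$.
\end{itemize}
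The same conclusions hold for $-9/8<a<-1$ whenever the right-hand side of (\ref{Vbound}) is less than $1$.
\end{theorem}

Part (b) applies with $x_*=0$ to the three-segment and the cubic diode. Part (c) shows that, for small $\delta$, the worst-case error jumps at the threshold from order $\delta$ to order one. The reason is that a mismatch in $\alpha$ and $\beta$ contributes to $G$ the derivative of a bounded function, which cannot accumulate along the slowest mode. The last term in (a) bounds the effect of replacing a smooth diode by a piecewise linear approximation, a question raised in \cite{TAG}. Finally, Corollary \ref{C1}(a) with $\nu=0$ shows that no orbit of these circuits has a Lyapunov exponent larger than $\lambda$.

Consider the double scroll values $\alpha=9$, $\beta=100/7$, $a=-8/7$ used in \cite{TAG}. Here
\[
49\,\chi(s)=49s^3-14s^2+196s-900 ,
\]
which is negative at $2.217$ and positive at $2.218$. Thus
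\[
2.217<\lambda<2.218 ,
\]
and this is the threshold for every outer slope $b>a$ and every cubic coefficient $a_3>0$.

In \cite{TAG} one has $L=72/7$, and the uncoupled linear part has the eigenvalues $-0.0639\pm3.608i$. Any admissible constants therefore satisfy $K_0\ge1$ and $\gamma\le0.064-\nu$, so $K_0L/\gamma\le1/4$ requires $-\nu>41$. The range $\nu<-1.79$ quoted there is based on the value $\gamma=9.936-2\nu$, which these eigenvalues exclude. By Theorem \ref{T2}(c), the error bound fails in the part $-\lambda<\nu<-1.79$ of that range for the master solution $\x\equiv0$. This does not conflict with the simulation in \cite{TAG}, which follows a different orbit for a finite time.

The restriction on $a$ is not an artifact of the proof.

\begin{theorem}\label{T3}
For every $a$ with $-9/8<a<-1$ there exist $\alpha,\beta>0$, an outer slope $b>a$, a continuous periodic source $j$ and a number $\nu<-\lambda$, such that two identical circuits (\ref{chua}) with the diode (\ref{pwl}) do not synchronize. These examples can be chosen so that $\limsup V\le1$ as $a\downarrow-9/8$. Hence neither the constant $-9/8$ in Theorem \ref{T2} nor the constant $1$ in $H_3$ can be increased.
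\end{theorem}

Lastly, we compare with quadratic Lyapunov functions. The next statement is the necessary half of the circle criterion, evaluated at one frequency.

\begin{proposition}\label{P4}
Let $k=-\nu\in[0,\sqrt\beta\,]$. Suppose that a positive definite form $\z^TS\z$ is nonincreasing along the solutions of $\dot\z=(B-u\,\bb\cc^T)\z$ for every constant $u\ge0$. Then
\begin{equation}\label{quad}
k\ge\frac\alpha\theta+\frac{\alpha}{2k+1}.
\end{equation}
\end{proposition}

For the cubic diode $\varphi'$ takes every value $u\ge0$. Letting $\z\to0$, we see that any constant quadratic form that decreases along all errors must satisfy this hypothesis. At the double scroll values, (\ref{quad}) reads $14k^2-11k-72\ge0$, which forces $k>2.69$.

The loss can be much larger. Fix $\beta$ and $a$ and let $\alpha\to0$. Then $\lambda\sim\alpha/\theta$, whereas (\ref{quad}) requires $k\ge(1+\theta+o(1))\lambda$. For $a=-8/7$ this is a factor of $8$. Proposition \ref{P4} says nothing about a diode whose slopes fill only a short interval; for such a diode a quadratic form may attain $\lambda$.

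\section{Concluding remarks}

We have replaced a smallness condition on the nonlinearity by a condition on the linear part alone. The consequences are these.
\begin{itemize}
\item Under $H_1$--$H_3$, the error of the nonlinear system is bounded by a constant times the error of the linear one, for all initial states.
\item For Chua's circuit with least slope $a\le-9/8$ taken at an equilibrium, the threshold for global synchronization is the positive root of an explicit cubic. It does not depend on the remaining shape of the diode.
\item A mismatch in $\alpha$ and $\beta$ produces an error of the order of the mismatch, uniformly down to the threshold.
\end{itemize}

The results have limits. They concern one scalar nonlinearity with $\cc^T\bb>0$, and a coupling that acts equally on all variables. The threshold is the one that works for every master solution, and a particular orbit may be synchronized by a weaker coupling. The examples of Theorem \ref{T3} use a source and steep outer segments. We do not know the best value of the constant $-9/8$ for unforced circuits.

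\section*{Appendix}
\appendix

\section{Proof of Proposition \ref{P1}}
\begin{proof}
By $H_1$ and the Jordan form, $e^{A_0t}-P$ decays exponentially, and $A_0P=0$. Hence $A_0e^{A_0t}=A_0(e^{A_0t}-P)$ is integrable. From $e^{A_0t}=I+\int_0^tA_0e^{A_0s}ds$ we get $\norm{e^{A_0t}}\le\kappa$, and so $\norm{e^{Bt}}\le\kappa e^{-\varepsilon t}$. Finally,
\[
\norm{Be^{Bt}}\le\norm{A_0e^{A_0t}}+\kappa\,\varepsilon e^{-\varepsilon t},
\]
and the integral of the right-hand side is at most $2\kappa$.
\end{proof}

\section{Proof of Lemma \ref{L1}}
\begin{proof}
Where $\cc^T\z(t)\ne0$, define
\begin{equation}\label{u}
u(t)=\frac{\varphi(\cc^T\x(t)+\cc^T\z(t))-\varphi(\cc^T\x(t))}{\cc^T\z(t)},
\end{equation}
and put $u(t)=0$ elsewhere. By $H_2$, $u$ is nonnegative and locally bounded, and (\ref{lin}) holds.

Given a solution of (\ref{lin}), define $p$ by $\dot p=-\varepsilon p-u\,\cc^T\z$ and $p(0)=0$. The function $\vv=\z-\w-\bb p$ vanishes at $t=0$ and satisfies, almost everywhere,
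\[
\dot\vv=B(\z-\w)+\varepsilon\bb p=B\vv+A_0\bb\,p .
\]
Variation of constants gives (\ref{rep}). Multiply (\ref{rep}) by $\cc^T$, and use $\cc^T\bb=1$ and $\cc^Te^{Bt}A_0\bb=e^{-\varepsilon t}\dot g(t)$. This gives $\cc^T\z=p+h$, and (\ref{p}) follows.
\end{proof}

\section{Proof of Theorem \ref{T1}}
\begin{proof}
We first prove the estimates for the linear equation (\ref{lin}), with an arbitrary measurable, locally bounded $u\ge0$ and an arbitrary continuous $G$. Write $\norm{\cdot}_t$ for the supremum norm on $[0,t]$.

(a) Solving (\ref{p}), we have
\[
p(t)=-\int_0^t\exp\left(-\int_s^t(\varepsilon+u)\right)u(s)\,h(s)\,ds .
\]
Since $\varepsilon\ge0$ and
\[
\int_0^t\exp\left(-\int_s^tu\right)u(s)\,ds=1-\exp\left(-\int_0^tu\right)\le1,
\]
it follows that
\[
\norm p_t\le\norm h_t\le\norm{\cc}\norm{\w}_t+V\norm p_t .
\]
As $\norm p_t$ is finite and $V<1$, we get $\norm p_t\le\norm{\cc}\norm{\w}_t/(1-V)$. By (\ref{rep}), $\norm{\z-\w}_t\le\kappa\norm{\bb}\norm p_t$. This proves (a).

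(b) Keep $u$ fixed and write $\z=\z^1+\z^2$. Here $\z^1$ solves (\ref{lin}) with $G=0$ and initial value $\z_0$, and $\z^2$ solves (\ref{lin}) with initial value $0$.

The function $e^{\varepsilon t}\z^1$ solves (\ref{lin}) with $A_0$ in place of $B$ and with $G=0$. Part (a) with $\varepsilon=0$ gives
\begin{equation}\label{hom}
\norm{\z^1(t)}\le M\kappa\,e^{-\varepsilon t}\norm{\z_0}.
\end{equation}

For $\z^2$ we estimate the integral in (\ref{w}). The contribution of $G_1$ is at most $\kappa\delta_1/\varepsilon$. For $G_2$, use $e^{B(t-s)}=e^{Bt}-\int_0^sBe^{B(t-\tau)}d\tau$ and exchange the order of integration:
\[
\int_0^te^{B(t-s)}G_2(s)\,ds=e^{Bt}\int_0^tG_2(s)\,ds-\int_0^tBe^{B(t-\tau)}\int_\tau^tG_2(s)\,ds\,d\tau .
\]
By Proposition \ref{P1}, this has norm at most $3\kappa\delta_2$. Part (a) now gives $\norm{\z^2(t)}\le M\kappa(\delta_1/\varepsilon+3\delta_2)$. Together with (\ref{hom}), this is (\ref{main}).

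By Lemma \ref{L1}, these estimates apply to a solution of (\ref{error}) on its maximal interval of existence. Since $\w$ is bounded on bounded intervals, (a) excludes blow-up. That interval is therefore $[0,\infty)$.
\end{proof}

\section{Proof of Lemma \ref{L2}}
\begin{proof}
Fix $\z_0$. For $0<\sigma\le1$, let $\z_\sigma$ solve (\ref{error}) with initial value $\sigma\z_0$. Define $u_\sigma$ by (\ref{u}), taking $u_\sigma=\varphi'(\cc^T\x(t))$ where $\cc^T\z_\sigma(t)=0$. Then $\z_\sigma/\sigma$ solves (\ref{lin}) with $u=u_\sigma$, $G=0$ and initial value $\z_0$.

By (\ref{defsync}), $\z_\sigma\to0$ uniformly as $\sigma\to0$. Hence the functions $u_\sigma$ are uniformly bounded on bounded intervals, and they converge almost everywhere to $\varphi'(\cc^T\x(t))$. By dominated convergence and Gronwall's inequality, $\z_\sigma/\sigma$ converges to the solution of (\ref{var}) with initial value $\z_0$. The inequality (\ref{defsync}) passes to the limit.
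\end{proof}

\section{Proof of Corollary \ref{C1}}
\begin{proof}
(a) Along a solution, $\nu$ is a continuous function of $t$. With $u$ as in (\ref{u}), the function $\exp(-\int_0^t(\lambda+\nu)\,ds)\,\z(t)$ solves the linear equation with matrix $A_0-u\,\bb\cc^T$. Apply (\ref{hom}) with $\varepsilon=0$.

(b) Sufficiency follows from (a). Conversely, suppose that the systems synchronize with rate $\eta$. For $\x\equiv\x_*$, equation (\ref{var}) is $\dot\z=B\z$. It has the solution $e^{(\lambda+\nu)t}\vv$, where $\vv\neq0$ and $A\vv=\lambda\vv$. Lemma \ref{L2} gives $0<\eta\le-\nu-\lambda$.
\end{proof}

\section{Proof of Proposition \ref{P2}}
\begin{proof}
For $s>0$, the equation $\chi(s)=0$ is equivalent to
\[
1-\frac{\alpha}{\theta s}=\frac{\alpha}{s^2+s+\beta}.
\]
The left side increases from $-\infty$ to $1$, and the right side decreases to $0$. So there is exactly one positive root $\lambda$.

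By the definition of $r$, we have $\lambda^2+\lambda+\beta=\lambda r$. Thus $\chi(\lambda)=0$ reads $(\lambda-\alpha/\theta)\,r=\alpha$. Solving for $\alpha$ gives $\alpha=dr$ and $\lambda-\alpha/\theta=d$. Therefore
\[
\chi(\lambda+s)=(s+d)(s^2+qs+\lambda r)-dr(s+\lambda)=s\,(s^2+m_1s+m_0),
\]
because $\lambda r+d(q-r)=\lambda N/(r+\theta)=m_0$. Since $m_0,m_1>0$, hypothesis $H_1$ holds.

By Cramer's rule, the Laplace transform of $g$ is
\[
\hat g(s)=\cc^T(sI-A_0)^{-1}\bb=\frac{s^2+qs+\lambda r}{s\,(s^2+m_1s+m_0)}.
\]
Its residue at $0$ is $g(\infty)=\lambda r/m_0=r(r+\theta)/N$. The transform of $-\dot g$ is $1-s\hat g(s)$, which equals (\ref{laplace}).
\end{proof}

\section{Proof of Proposition \ref{P3}}
\begin{proof}
Put $\ell=\lambda+1$, so that $r>\ell>1$ and $q=\lambda+\ell$. Let $\phi$ be the solution of
\begin{equation}\label{phi}
\ddot\phi+m_1\dot\phi+m_0\phi=0,\qquad\phi(0)=0,\quad\dot\phi(0)=1 .
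\end{equation}
By (\ref{laplace}), the function $\psi=-\dot g$ satisfies
\begin{equation}\label{psi}
\psi=d\left(\dot\phi+(q-r)\phi\right),\qquad
\int_0^\infty\psi=\frac{d(q-r)}{m_0}=\frac{\theta(q-r)}{N}<\frac{\theta\lambda}{N}.
\end{equation}

\emph{Step 1: the constant $C$.} We claim that $\int_0^\infty|\phi|=C\int_0^\infty\phi$. If $4m_0\le m_1^2$, then $\phi\ge0$ and the claim is clear. Otherwise $\phi(t)=e^{-m_1t/2}\sin(\Omega t)/\Omega$, with $2\Omega=\sqrt{4m_0-m_1^2}$. Its integrals between successive zeros form a geometric sequence of ratio $-\varrho$, where $\varrho=e^{-\pi m_1/(2\Omega)}$. The quotient of the two integrals is then $(1+\varrho)/(1-\varrho)=C$. In this case the inequality $\coth^2x=1+\sinh^{-2}x\le1+x^{-2}$ also gives
\begin{equation}\label{Cb}
C^2-1\le\frac4{\pi^2}\left(\frac{4m_0}{m_1^2}-1\right).
\end{equation}

\emph{Step 2: proof of (\ref{Vbound}).} We have $\psi(0)=d>0$. If $\psi$ has no zero, then $V=\int_0^\infty\psi$, and (\ref{Vbound}) follows from (\ref{psi}).

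Otherwise let $t_0$ be the first zero, and put $J=\int_0^{t_0}\psi$ and $\Phi=\int_0^{t_0}\phi$. On $[0,t_0]$ the function $e^{(q-r)t}\phi$ has derivative $e^{(q-r)t}\psi/d\ge0$. Hence $\phi(t_0)\ge0$ and $\Phi\ge0$. Integrating (\ref{phi}) over $[0,t_0]$ and using $\dot\phi(t_0)=(r-q)\phi(t_0)$, we find
\[
(r+d)\,\phi(t_0)+m_0\Phi=1 .
\]
On the other hand, $J=d\,\phi(t_0)+d(q-r)\Phi$. So $J$ is a convex combination of $d/(r+d)$ and $d(q-r)/m_0$. The second number is less than $\theta\lambda/N$ by (\ref{psi}). So is the first, because $r+\lambda>q$ and
\[
\frac d{r+d}=\frac{\theta\lambda}{r^2+\theta(r+\lambda)} .
\]
Thus $J<\theta\lambda/N$.

The function $\psi$ solves the differential equation in (\ref{phi}) and vanishes at $t_0$. Hence $\psi(t_0+t)=\dot\psi(t_0)\,\phi(t)$, with $\dot\psi(t_0)<0$. By Step 1,
\[
V=J-C\int_{t_0}^\infty\psi=J+C\left(J-\frac{\theta(q-r)}{N}\right)\le\frac\theta N\left[\lambda+C(r-\ell)\right].
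\]

\emph{Step 3: the case $\theta\le8$.} Since $N-\theta\lambda=r^2+\theta\ell$, we must show that
\[
C\theta(r-\ell)<r^2+\theta\ell .
\]
Put $D=r^2-\theta r+2\theta\ell$. Then $(r^2+\theta\ell)^2-\theta^2(r-\ell)^2=r(r+\theta)D$. After squaring, the required inequality becomes
\begin{equation}\label{goal}
(C^2-1)\,\theta^2(r-\ell)^2<r(r+\theta)D .
\end{equation}
Because $\ell>1$ and $\theta\le8$,
\[
D>\left(r-\frac\theta2\right)^2+\frac{\theta(8-\theta)}4\ge0 .
\]
This proves (\ref{goal}) when $C=1$.

Suppose now that $C>1$. We have $m_1=1+\lambda(2r+3\theta)/(r+\theta)$, and $(1+x)^2\ge4x$ for all $x$. Hence
\[
\frac{4m_0}{m_1^2}\le\frac{N}{2r+3\theta}.
\]
Next,
\[
3D-(N-2r-3\theta)=2r^2+2r-3\theta r+4\theta\ell+4\theta>2r^2+2r-3\theta r+8\theta .
\]
The last expression is affine in $\theta$. It is positive at $\theta=0$, and at $\theta=8$ it equals $2(r-11/2)^2+7/2$. So it is positive for $0\le\theta\le8$. Inserting these two facts in (\ref{Cb}), we obtain
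\[
C^2-1<\frac{12}{\pi^2}\,\frac{D}{2r+3\theta}.
\]
Since $0<r-\ell<r$, inequality (\ref{goal}) will follow from
\[
\frac{12}{\pi^2}\,\theta^2r\le(r+\theta)(2r+3\theta).
\]
The right side is $2r^2+5r\theta+3\theta^2\ge(5+2\sqrt6)\,r\theta$. Finally,
\[
\frac{12\,\theta}{\pi^2}\le\frac{96}{\pi^2}<9.8<5+2\sqrt6 ,
\]
which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T2}}
\begin{proof}
Hypotheses $H_1$--$H_3$ hold by Propositions \ref{P2} and \ref{P3}. They also hold for $-9/8<a<-1$ when the right-hand side of (\ref{Vbound}) is less than $1$.

(a) The equations of the master give $x_2-x_1+j=\dot x_1/\bar\alpha+\bar f(x_1)$ and $x_2=-\dot x_3/\bar\beta$. Therefore
\[
G=\alpha\left(\bar f(x_1)-f(x_1)\right)\bb+\Delta\dot\x,\qquad
\Delta=\operatorname{diag}\left(\frac\alpha{\bar\alpha}-1,\;0,\;\frac\beta{\bar\beta}-1\right).
\]
Call the two terms $G_1$ and $G_2$. Then $\int_s^tG_2=\Delta(\x(t)-\x(s))$ has norm at most $2R\delta$. Apply Theorem \ref{T1}(b).

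(b) This is Corollary \ref{C1}, with the equilibrium $\x_*=(x_*,0,-x_*)^T$.

(c) The upper bound follows from (a). For the lower bound take $\x\equiv0$, which solves the master equations for all $\bar\alpha,\bar\beta$. Then $G=0$, and (\ref{error}) is the error equation of two identical circuits. Its solutions are global by Corollary \ref{C1}(a). In the ball $\norm{\z}\le1$ it reduces to $\dot\z=B\z$.

If $\nu=-\lambda$, a unit vector in the kernel of $B$ is a constant solution, so $E(\nu)\ge1$.

Let $\nu>-\lambda$, and suppose that $\limsup\norm{\z(t)}<1$. From some integer time $i$ onwards, $\z$ is a bounded solution of $\dot\z=B\z$. Since $P\z(t)=e^{(\lambda+\nu)(t-i)}P\z(i)$ for $t\ge i$, the point $\z(i)$ lies in the plane $\ker P$. The map $\z_0\mapsto\z(i)$ is injective and has a locally Lipschitz inverse, so the preimage of that plane has measure zero. The union of these preimages over all $i$ also has measure zero.
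\end{proof}

\section{Proof of Theorem \ref{T3}}
\begin{proof}
Here $\theta>8$. Choose a number $\lambda$ with $0<\lambda<(\theta-8)/(2\theta)$, and set
\[
\alpha=\frac{4\theta\lambda}{4+\theta},\qquad\beta=\lambda(3-\lambda)>0 .
\]
Then $\lambda^2+\lambda+\beta=4\lambda$ and $\chi(\lambda)=0$. So $\lambda$ is the root of Proposition \ref{P2}, with $r=4$, and
\[
g(\infty)=\frac{4(4+\theta)}{16+\theta(2\lambda+1)}>2 .
\]

Let $\Pi=I-\bb\cc^T$. The matrix $\Pi P$ has rank at most one and trace $1-\cc^TP\bb=1-g(\infty)<-1$. Its spectral radius therefore exceeds $1$. Since $e^{A_0T}\to P$, we can fix $T>0$ such that $\Pi e^{A_0T}$ also has spectral radius greater than $1$.

For $\tau>0$ put $X=-\tau^{-1}\bb\cc^T$. Since $\norm{e^{sX}}\le1$ for $s\ge0$, the perturbation series for the exponential gives
\[
\norm{e^{X+\tau A_0}-e^X}\le e^{\tau\norm{A_0}}-1 .
\]
Also $e^X=\Pi+e^{-1/\tau}\bb\cc^T$. Hence $e^{X+\tau A_0}\to\Pi$ as $\tau\to0$. We can thus fix first $\tau>0$ and then $\varepsilon>0$ so that
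\[
\mathcal M=e^{-\varepsilon(T+\tau)}\,e^{\tau(A_0-\tau^{-2}\bb\cc^T)}\,e^{A_0T}
\]
has spectral radius greater than $1$. Take $\nu=-\lambda-\varepsilon$ and $b=a+1/(\alpha\tau^2)$.

Choose a smooth function $x_1$ of period $T+\tau$ with $|x_1|<1$ on $(0,T)$ and $x_1>1$ on $(T,T+\tau)$. The last two equations of (\ref{chua}) form a stable linear system driven by $x_1$, so they have a periodic solution $(x_2,x_3)$. Define
\[
j=\dot x_1/\alpha-x_2+x_1+f(x_1).
\]
Then $\x=(x_1,x_2,x_3)^T$ is a periodic master solution. Along it, $\varphi'$ equals $0$ on $(0,T)$ and $\tau^{-2}$ on $(T,T+\tau)$. So $\mathcal M$ is the monodromy matrix of (\ref{var}), and that equation has an unbounded solution. By Lemma \ref{L2}, the circuits do not synchronize.

As $\theta\downarrow8$ we have $\lambda\to0$, $m_0\to0$ and $m_1\to1$. Eventually $C=1$, and (\ref{Vbound}) gives $V\le3\theta/N\to1$.
\end{proof}

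\section{Proof of Proposition \ref{P4}}
\begin{proof}
The hypothesis says that $\z^TS(B-u\,\bb\cc^T)\z\le0$ for all $\z$ and all $u\ge0$. Letting $u\to\infty$ gives $(\z^TS\bb)(\cc^T\z)\ge0$ for all $\z$. Hence $S\bb$ is a positive multiple of $\cc$, and we may assume that $S\bb=\cc$. Taking $u=0$ gives $\operatorname{Re}\,\vv^*SB\vv\le0$ for all complex vectors $\vv$.

Let $s=k+i\omega$ with $|s|^2=\beta$. Put $Z=1/(2k+1)$ and $\vv=(1,Z,-\bar sZ)^T$. Direct multiplication shows that
\[
(sI-A)\vv=\left(s-\frac\alpha\theta-\alpha Z\right)\bb .
\]
Thus $B\vv=i\omega\vv-(s-\alpha/\theta-\alpha Z)\bb$, and
\[
0\ge\operatorname{Re}\,\vv^*SB\vv=-\left(k-\frac\alpha\theta-\alpha Z\right).
\]
This is (\ref{quad}).
\end{proof}

\end{document}
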